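\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{\bf Hybrid Domino-Lozenge Tilings of Quasi-octagons with Arbitrary Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}
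\maketitle

\begin{abstract}
Lai proved a product formula for the tilings of a quasi-octagon whose two widths are equal. We count the tilings of every quasi-octagon: the answer is an explicit product times two hook Schur functions, each a determinant whose order is the difference of the widths. We also prove that, along any arithmetic progression in which the four shape parameters grow, a product formula exists if and only if the widths are equal.

\bigskip\noindent\textbf{Keywords:} perfect matchings, tilings, quasi-octagons, hook Schur functions, Krawtchouk polynomials, Lucas congruences.
\end{abstract}

\section{Introduction}

Drawing some of the southwest-to-northeast diagonals of the square lattice gives a lattice whose tilings combine features of domino and lozenge tilings. Douglas \cite{Doug} counted the tilings of a family of regions with every second diagonal drawn, and Problem 16 of Propp's list \cite{Propp} concerns hexagonal regions with every third diagonal drawn. Lai treated symmetric quasi-hexagons with arbitrary spacing in \cite{Lai1}, and introduced their eight-sided analogues, the quasi-octagons, in \cite{Lai2}.

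A quasi-octagon has two widths. The main theorem of \cite{Lai2}, which rests on Krattenthaler's enumeration of holey Aztec rectangles \cite{Krat} (see also \cite{BCL}), is a product formula for the case when they agree. For unequal widths, \cite[Theorem 3.4]{Lai2} gives a sum with exponentially many terms, and it is stated there without proof that no simple product exists in general. In this paper we remove the hypothesis on the widths, and we prove that statement in a strong form.

We first recall the regions. Rotate the lattice so that the diagonals are horizontal, and take the diagonal of a square as the unit of length. The diagonal lines, drawn or not, cut the plane into \textit{strips} made of up-pointing and down-pointing triangles. A \textit{cell} is a lattice square not cut by a drawn line, or a half of a square that is cut. A \textit{tile} is the union of two cells with a common edge, and $\M(R)$ is the number of tilings of a region $R$.

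Draw $k+t+l+1$ lines so that the numbers of strips between consecutive ones are, from top to bottom, $d_1,\dotsc,d_k,\overline d_1,\dotsc,\overline d_t,d'_l,\dotsc,d'_1$. Let $\ell$ and $\ell'$ be the $(k+1)$-st and $(k+t+1)$-st of these lines. They separate the \textit{upper}, \textit{middle} and \textit{lower parts}. Color the cells black and white so that neighbors differ and the triangles hanging from the top line are white. The \textit{quasi-octagon}
\[\cO=\cO_a(d_1,\dotsc,d_k;\ \overline d_1,\dotsc,\overline d_t;\ d'_1,\dotsc,d'_l)\]
is a stack of isosceles trapezoids, one in each strip, starting from a base of length $a$ on the top line. Consecutive trapezoids share a base. Going down, each trapezoid \textit{widens} or \textit{narrows} by one unit, according to the rule that its two end triangles are black in the upper and lower parts and white in the middle part. We assume that all bases have positive length. As in \cite{Lai2}, we also assume that the triangles along the bottom line are white, since otherwise there is no tiling.

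The \textit{widths} $w_1,w_2$ are the lengths of the bases on $\ell,\ell'$. The \textit{heights} $h_1,h_2$ count the widening trapezoids of the upper and middle parts, and $h_3$ counts the narrowing trapezoids of the lower part. Let $\mathcal C_i$ be the total length of the longer bases of these $h_i$ trapezoids. These are the quantities with the same names in \cite{Lai2}. Put
\[
E=\mathcal C_1+\mathcal C_2+\mathcal C_3-\frac{h_1(2w_1-h_1+1)+h_2(2w_2-h_2+1)+h_3(2w_2-h_3+1)}{2},
\]
and define the \textit{shape parameters}
\[
n_1=w_1-h_1,\qquad n_2=w_2-h_3,\qquad c_1=h_2+w_1-w_2,\qquad c_2=h_2 .
\]
Here $c_1\ge0$, since it counts the narrowing trapezoids of the middle part. Finally, let $H(n)=0!\,1!\cdots(n-1)!$, with $H(0)=1$.

\begin{thm}\label{main1}
Let $\cO$ be any quasi-octagon.

$(a)$ $\cO$ has a tiling if and only if $n_1\ge0$, $n_2\ge 0$ and $h_1+h_3=w_1+h_2$.

$(b)$ In that case $\M(\cO)=2^E\,T(n_1,n_2;c_1,c_2)$, where the function $T$ satisfies $T(n_1,n_2;c_1,c_2)=T(n_2,n_1;c_2,c_1)$ and is given, for $\delta:=c_1-c_2=w_1-w_2\geq0$, by
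\begin{align}\label{formula}
T={}&2^{\,n_1n_2-\delta(2n_2+\delta-1)}\,
\frac{H(n_1)\,H(n_2+2\delta)}{H(n_1+2c_2)\,H(n_2+2c_1)}\notag\\
&\times\left(\frac{H(c_1)\,H(N+c_1+c_2)}{H(\delta)\,H(N+c_1)}\right)^{2} S_{n_2}\,S_{n_2+1}.
\end{align}
Here $N=n_1+n_2$, and
\[
S_m=\det\big(\phi_{m+2i-j}\big)_{0\le i,j<\delta},\qquad
\sum_{k}\phi_kt^k=\frac{(1+t)^{N+c_2}}{(1-t)^{c_1}}
\]
(with $\phi_k=0$ for $k<0$, and $S_m=1$ for $\delta=0$).
\end{thm}

Reversing rows and columns turns $S_m$ into a Jacobi--Trudi determinant. Thus $S_m$ is the hook Schur function \cite{BR}
\[S_m=s_{(m+\delta-1,\dotsc,m+1,m)}\big(1^{c_1}\,\big|\,1^{N+c_2}\big).\]
It counts tableaux of a trapezoidal shape, and in particular it is nonnegative. For $\delta=0$, formula \eqref{formula} is Theorem 1.1 of \cite{Lai2}.\footnote{We use the numbering of the arXiv version. In its formula, $\binom{h_1+2h_2+h_2}{2}$ should read $\binom{h_1+2h_2+h_3}{2}$.} For $\delta=1$ the correction is just $\phi_{n_2}\phi_{n_2+1}$; for example, $T(1,n;1,0)=2(2^{n+1}-1)$.

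Our second result says that the factor $S_{n_2}S_{n_2+1}$ does not collapse to a product. For a sequence $F(L)$ of positive rational numbers, write $\nabla F(L)=F(L+1)/F(L)$. We say that $F$ \textit{has a product formula} if, for some $r$, the sequence $\nabla^rF$ agrees with a rational function of $L$ for all large $L$. This class is closed under products and quotients. It contains factorials $(aL+b)!$, hyperfactorials $H(aL+b)$, constants raised to polynomial powers, and even arbitrary polynomials in $L$.

\begin{thm}\label{main2}
Let $n_1,n_2,c_1,c_2$ be arithmetic progressions of positive integers, indexed by $L\ge0$, with positive common differences. Then $T(n_1,n_2;c_1,c_2)$ has a product formula if and only if $c_1=c_2$ for all $L$, that is, if and only if the two widths are equal.
\end{thm}

The theorem covers every positive shape, dilated and then shifted by arbitrary constants. The difference of the widths may be fixed or growing. Residue classes of a progression are again progressions, so formulas that depend on $L$ modulo an integer are excluded too. Every quadruple of positive integers occurs, for instance for $\cO_{n_1}(1^{n_2+c_1};\ 1^{c_1-1},2,1^{c_2-1};\ 1^{n_1+c_2})$. Whenever $E$ is a polynomial in $L$, the conclusion also holds for $\M(\cO)$ itself.

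\begin{rmk}
Some growth assumption is needed. If $n_2$ and $\delta$ are constant, then $S_{n_2}S_{n_2+1}$ is a polynomial in $L$, which our definition admits. We do not classify the degenerate progressions in which one of the four parameters stays constant.
\end{rmk}

We prove Theorem \ref{main1} in Section 3, using transfer operators like those of rail yard graphs \cite{RYG}, Krawtchouk polynomials as in Johansson's work on the Aztec diamond \cite{Joh}, and Christoffel's formula. We prove Theorem \ref{main2} in Section 4 by reduction modulo large primes. Prime divisors of tiling numbers were related to syzygies in positive characteristic in \cite{LZ,CN}. Gamma product formulas along lines have been studied for the Gauss series in \cite{Iwa,BF}. We use no result from these four papers.

\section{Preliminaries}

We write $[s]=\{1,\dotsc,s\}$, and $\Delta(X)=\prod_{x<x'}(x'-x)$ for a finite set $X$ of reals. The space of polynomials of degree less than $m$ is $\cP_m$. The coefficient of $z^x$ in a polynomial $A$ is $A_x$.

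Let $\cF_s$ be the Euclidean space with orthonormal basis $e_X$, $X\subseteq[s]$, and let $\cF_s=0$ for $s<0$. Define $\sU:\cF_s\to\cF_{s+1}$ by letting its $(Z,X)$ entry be $1$ if
\[X=\{x_1<\dots<x_k\},\qquad Z=\{z_1<\dots<z_k\},\qquad z_i-x_i\in\{0,1\}\text{ for all } i,\]
and $0$ otherwise. These entries are the minors of the matrix of multiplication by $1+z$ from $\cP_s$ to $\cP_{s+1}$. Put $\sC e_X=e_{[s]\setminus X}$ and $\sV=\sC\,\sU^T\sC:\cF_{s+1}\to\cF_s$.

The triangles of a trapezoid with bases $s$ and $s+1$ form a path. The $(Z,X)$ entry of $\sU$ counts the ways to pair the triangles at positions $Z$ of the long base with neighbors at positions $X$ of the short base. The $(Y,Z)$ entry of $\sV$ counts the pairings of the triangles that remain when $Y$ and $Z$ are deleted. It is $1$ if $|Y|=|Z|-1$ and
\begin{equation}\label{interlace}
z_1\le y_1<z_2\le y_2<\dots\le y_{k-1}<z_k,
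\end{equation}
and $0$ otherwise. The next lemma is an operator form of the replacement rule in \cite[Lemma 3.1]{Lai2}.

\begin{lem}\label{comm}
$\sV\sU=2\,\sU\sV$ on every $\cF_s$.
\end{lem}

\begin{proof}
Both sides kill $e_\emptyset$, so let $|X|=k\ge1$ and $|Y|=k-1$. Put $y_k=\infty$, and let $\chi$ denote the truth value of a statement. The indicator of \eqref{interlace} is $\det(\chi(z_j\le y_i))_{i,j\le k}$. Summing over $z_j\in\{x_j,x_j+1\}$, we find that the $(Y,X)$ entry of $\sV\sU$ is
\[\det\big(\chi(x_j\le y_i)+\chi(x_j\le y_i-1)\big)_{i,j\le k};\]
the terms with a repeated $z_j$ vanish. The last row here is $(2,\dotsc,2)$.

For $\sU\sV$, we sum $\det(\chi(x_j\le y'_i))$ over $y'_i\in\{y_i,y_i-1\}$ for $i<k$, with $y'_k=\infty$. The terms with a repeated $y_i'$, or with some $y_i'\in\{0,s\}$, vanish. We obtain the same determinant with last row $(1,\dotsc,1)$.
\end{proof}

The following facts are classical; compare \cite{GV}.

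\begin{lem}\label{binom}
Let $m,n\ge0$, and put $b(x)=1/\big(x!\,(m+n-1-x)!\big)$ for $0\le x<m+n$.

$(a)$ The space $(1+z)^m\cP_n$ consists of the polynomials $\sum_x b(x)\alpha(x)z^x$ with $\alpha\in\cP_n$.

$(b)$ For every $n$-subset $X$ of $\{0,\dotsc,m+n-1\}$,
\[\det\left(\binom{m}{x-i}\right)_{x\in X,\ 0\le i<n}=\frac{H(m+n)}{H(m)}\,\Delta(X)\prod_{x\in X}b(x).\]
\end{lem}

\begin{proof}
For $0\le i<n$, the quotient $\binom{m}{x-i}/b(x)$ is a polynomial in $x$ of degree $n-1$. This gives (a) by comparing dimensions, and (b) up to a constant factor. The constant is found by taking $X=\{0,\dotsc,n-1\}$, where the determinant is $1$.
\end{proof}

Fix $N\ge0$. Define the Krawtchouk polynomials $P_k$, for all $k\ge0$, by
\begin{equation}\label{kraw}
\sum_{k\ge0}P_k(\xi)\frac{(2t)^k}{k!}=(1+t)^{\frac{N-1}2+\xi}(1-t)^{\frac{N-1}2-\xi}.
\end{equation}
Then $P_k$ is monic of degree $k$, and $P_k(-\xi)=(-1)^kP_k(\xi)$. For $x\in[N]$ and $c\ge0$ put
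\[\xi_x=x-\frac{N+1}2,\qquad \omega_c(x)=\frac1{(x+c-1)!\,(N+c-x)!}.\]
The next lemma is Christoffel's formula \cite[Theorem 2.5]{Sze} in Heine's form.

\begin{lem}\label{chris}
For $0\le n\le N$ and $\eta=\{\eta_1<\dots<\eta_r\}$,
\begin{multline*}
\sum_{X\subseteq[N],\ |X|=n}\Delta(X)^2\prod_{x\in X}\Big(\omega_0(x)\prod_{j=1}^r(\eta_j-\xi_x)\Big)\\
=2^{n(N-n)}\,\frac{H(n)H(N-n)}{H(N)}\cdot\frac{\det\big(P_{n+i-1}(\eta_j)\big)_{i,j\le r}}{\Delta(\eta)} .
\end{multline*}
\end{lem}

\begin{proof}
For $n=0$ this is Vandermonde's determinant, so let $N\ge n\geq1$. Multiply \eqref{kraw} by its copy in a variable $s$, and sum over $\xi=\xi_x$ with weight $\omega_0(x)$. The result is $(2+2st)^{N-1}/(N-1)!$. Hence all the $P_k$ are orthogonal, and $P_k$ has squared norm $2^{N-1-2k}k!/(N-1-k)!$ for $k<N$.

Multiply the left side of the lemma by $\Delta(\eta)$. Each summand becomes $\prod_X\omega_0$ times two determinants: that of $P_0,\dotsc,P_{n-1}$ at the points $\xi_x$, and that of $P_0,\dotsc,P_{n+r-1}$ at the points $\xi_x$ and $\eta_j$. By the Cauchy--Binet formula and orthogonality, the sum is $\det(P_{n+i-1}(\eta_j))$ times the product of the first $n$ squared norms.
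\end{proof}

Our last lemma will show that certain determinants are nonzero.

\begin{lem}\label{sign}
Let $I_1,I_2$ be finite intervals of nonnegative integers, and let $0\le\nu_i\le|I_i|$. Let $A$ and $B$ be real polynomials with exponents in $I_1$ and $I_2$, divisible by $(1+z)^{|I_1|-\nu_1}$ and $(1-z)^{|I_2|-\nu_2}$, respectively. Let $X=\{x_1<\dots<x_{\nu_1+\nu_2}\}\subseteq I_1\cap I_2$, and let $t_i$ be nonzero reals such that all $(-1)^{x_i+i}t_i$ have the same sign. If $t_iA_{x_i}+B_{x_i}=0$ for all $i$, then $A=B=0$.
\end{lem}

\begin{proof}
By Lemma \ref{binom}(a), $A_x$ and $(-1)^xB_x$ are positive multiples of $\alpha(x)$ and $\beta(x)$, for some $\alpha\in\cP_{\nu_1}$ and $\beta\in\cP_{\nu_2}$. By hypothesis, the numbers $(-1)^i\alpha(x_i)\beta(x_i)$ are all nonnegative or all nonpositive. As $\deg(\alpha\beta)\le|X|-2$, the top divided difference of $\alpha\beta$ on $X$ is zero. So all these numbers vanish. The equations then force $\alpha=\beta=0$ on $X$, hence identically.
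\end{proof}

\section{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
STEP 1. \textit{Writing $\M(\cO)$ as a matrix entry.}

Call a strip \textit{positive} if its down-pointing triangles are white, and \textit{negative} otherwise. The sign is kept across a drawn line and reversed across an undrawn one. The top strip is positive and the bottom strip is negative. In the upper and lower parts the widening trapezoids are the positive ones. In the middle part they are the negative ones.

Given a tiling, call a triangle \textit{active} if its cell is joined to its partner across an edge inside the strip of that triangle. Consider two triangles with a common base. If the line between them is undrawn, exactly one is active. If it is drawn, both are active or neither is. We may therefore attach to each line a set of positions: those of the active triangles as seen from a positive strip, or those of the inactive triangles as seen from a negative strip. This set is $[a]$ on the top line and empty on the bottom line.

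Tilings correspond bijectively to such sequences of sets, together with a pairing of the active triangles in each trapezoid. So $\M(\cO)$ is the $(\emptyset,[a])$ entry of a product of operators, one for each trapezoid, applied from top to bottom. In the upper and lower parts, widening and narrowing trapezoids contribute $\sU$ and $\sV$. In the middle part they contribute $\sV^T$ and $\sU^T$.

\medskip
STEP 2. \textit{Reducing to a single sum.}

By Lemma \ref{comm} and its transpose, within each part we may move a narrowing step in front of the widening step that precedes it, at the cost of a factor $2$. Move all narrowing steps to the front of their parts.

In the upper part, the $i$-th widening trapezoid from the bottom has long base $w_1-i+1$ plus the number of narrowing trapezoids below it in that part. So this part needs $\mathcal C_1-h_1(2w_1-h_1+1)/2$ moves. The middle part is the same with $w_2$ in place of $w_1$, and the lower part is symmetric. The total number of moves is $E$.

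Let $\mathbf 1_s=e_{[s]}\in\cF_s$, understood as $0$ for $s<0$. We have $\sV\mathbf 1_s=\mathbf 1_{s-1}$ and $\sU^Te_\emptyset=e_\emptyset$. Hence
\[
\M(\cO)=2^E\,\big\langle(\sU^T)^{c_1}\sU^{h_1}\mathbf 1_{n_1},\ \sC\,(\sU^T)^{c_2}\sU^{h_3}\mathbf 1_{n_2}\big\rangle,
\]
where the inner product is taken in $\cF_{w_2-h_2}$. Since $\sU$ preserves cardinalities, this is zero unless $n_1,n_2\ge0$ and $n_1+n_2=w_2-h_2$. The last equation is $h_1+h_3=w_1+h_2$.

Assume these conditions. Then $h_1=n_2+c_1$ and $h_3=n_1+c_2$. The Cauchy--Binet formula and Vandermonde's convolution give $\M(\cO)=2^ET$, where
\begin{equation}\label{Tsum}
T=\sum\det\left(\binom{n_2+2c_1}{x+c_1-i}\right)_{x\in X_1,\,i\in[n_1]}
\det\left(\binom{n_1+2c_2}{x+c_2-i}\right)_{x\in X_2,\,i\in[n_2]} .
\end{equation}
The sum runs over the decompositions $[N]=X_1\sqcup X_2$ with $|X_i|=n_i$. It is the analogue of the sum in \cite[Theorem 3.4]{Lai2}. Its terms are positive by Lemma \ref{binom}(b), which proves part (a). The symmetry of $T$ is also clear from \eqref{Tsum}.

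\medskip
STEP 3. \textit{Evaluating the sum.}

Let $\delta=c_1-c_2\ge0$, and put $y_j=\frac{N+1}2+c_2+j$ for $0\le j<\delta$. We have
\begin{gather*}
\Delta(X_1)=H(N)\,\Delta(X_2)\prod_{x\in X_2}\omega_0(x),\qquad
\prod_{x\in[N]}\omega_{c_1}(x)=\frac{H(c_1)^2}{H(N+c_1)^2},\\
\frac{\omega_{c_2}(x)}{\omega_{c_1}(x)}=\prod_{j=0}^{\delta-1}(y_j^2-\xi_x^2).
\end{gather*}
Apply Lemma \ref{binom}(b) to \eqref{Tsum}, and then Lemma \ref{chris} with $n=n_2$ and $\eta=\{\pm y_j\}$. As $T>0$, we may ignore signs, and we get
\begin{equation}\label{Tmid}
T=2^{n_1n_2}\,\frac{H(n_1)H(n_2)H(N+2c_1)H(N+2c_2)H(c_1)^2}{H(n_2+2c_1)H(n_1+2c_2)H(N+c_1)^2}\cdot\frac{|\mathcal D|}{\Delta(\eta)},
\end{equation}
where $\mathcal D=\det(P_{n_2+i-1}(\eta_j))_{i,j\le2\delta}$. The denominator is
\begin{equation}\label{Deta}
\Delta(\eta)=H(\delta)^2\prod_{i,j=0}^{\delta-1}(y_i+y_j)=\frac{H(\delta)^2H(N+2c_1)H(N+2c_2)}{H(N+c_1+c_2)^2}.
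\end{equation}
Adding and subtracting the columns for $y_j$ and $-y_j$ gives
\[|\mathcal D|=2^\delta\,\big|\det(P_{n_2+2i}(y_j))\,\det(P_{n_2+1+2i}(y_j))\big|,\]
with $0\le i,j<\delta$ in both factors. By \eqref{kraw}, $2^kP_k(y_j)/k!$ is the coefficient of $t^k$ in
\[(1+t)^j(1-t)^{\delta-1-j}\sum_m\phi_mt^m.\]
The polynomials $(1+t)^j(1-t)^{\delta-1-j}$ form a basis of $\cP_\delta$. Its determinant with respect to the monomials is $\pm2^{\binom\delta2}$, because the change of basis is the $(\delta-1)$-st symmetric power of a $2\times2$ matrix of determinant $\pm2$. Therefore
\[
|\mathcal D|=2^{\delta^2}S_{n_2}S_{n_2+1}\prod_{k=n_2}^{n_2+2\delta-1}\frac{k!}{2^k}
=2^{-\delta(2n_2+\delta-1)}\,\frac{H(n_2+2\delta)}{H(n_2)}\,S_{n_2}S_{n_2+1}.
\]
Substituting this and \eqref{Deta} into \eqref{Tmid} gives \eqref{formula}.
\end{proof}

\section{Proof of Theorem \ref{main2}}

\textbf{Outline of the proof:}
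\begin{itemize}
\item Up to a power of $2$, the number $T$ is the constant term of a polynomial $\tau_\bk(\theta)$ with simple real roots (Lemma \ref{roots}).
\item Modulo a large prime $p$, moving $pj$ steps along the progression replaces $\theta=0$ by another rational number $\theta_j$ (Lemmas \ref{frob} and \ref{normal}). So a product formula at $0$ passes to every $\theta_j$.
\item There are infinitely many distinct $\theta_j$ (Lemma \ref{prime}). A product formula would thus make the roots of $\tau_\bk$ independent of $L$, and we show that this is impossible.
\end{itemize}

For a vector $\bk=(n_1,n_2,c,\delta)$ of nonnegative integers, put
\[T(\bk)=T(n_1,n_2;c+\delta,c),\qquad N=n_1+n_2,\qquad K=K(\bk)=N+2c+2\delta.\]
We use six points $\zeta_i$, six multiplicities $\mu_i=\mu_i(\bk)$, and six linear forms $\lambda_i^\theta$ in the coordinates $(A,B,C)$ of $\Q^3$:
\[
\begin{array}{c|cccccc}
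i&1&2&3&4&5&6\\\hline
\zeta_i&-1&1&0&0&\infty&\infty\\
\mu_i&K-n_1&n_1+2c&N+c+\delta&\delta&N+c+\delta&\delta\\
\lambda_i^\theta&A&B&A+B+C&\theta A+B&A+B-C&\theta A+B
\end{array}
\]
The $\mu_i$ are linear in $\bk$, each is at most $K$, and their sum is $3K$.

The \textit{Taylor coefficients} of $F\in\cP_m$ at a finite point $\zeta$ are its coefficients in powers of $z-\zeta$. Those at $\infty$ are $F_{m-1},F_{m-2},\dotsc$. We index them starting from $0$. Let $\lambda=(\lambda_1,\dotsc,\lambda_6)$ be any system of linear forms on $\Q^3$. Define
\[\Lambda_\bk:\cP_K^3\to\Q^{3K}\]
by sending $f$ to the first $\mu_i$ Taylor coefficients of $\lambda_i(f)$ at $\zeta_i$, for $i=1,\dotsc,6$. Let $\tau_\bk(\lambda)$ be its determinant in the monomial basis, and write $\tau_\bk(\theta)=\tau_\bk(\lambda^\theta)$. We will use two obvious rules.
\begin{enumerate}
\item[(R1)] Multiplying $\lambda_i$ by $s$ multiplies $\tau_\bk$ by $s^{\mu_i}$.
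\item[(R2)] Adding a multiple of $\lambda_3$ to $\lambda_4$, or of $\lambda_5$ to $\lambda_6$, does not change $\tau_\bk$.
\end{enumerate}

\begin{lem}\label{roots}
$(a)$ $\tau_\bk(0)=\pm2^NT(\bk)$.

$(b)$ The polynomial $\tau_\bk(\theta)$ has degree $\min(n_1,2\delta)$. Its roots are real, simple, and all of one sign.
\end{lem}

\begin{proof}
Put
\[X_{\rm in}=\{c+\delta,\dotsc,N+c+\delta-1\},\qquad X_{\rm out}=\{0,\dotsc,\delta-1\}\cup\{K-\delta,\dotsc,K-1\},\]
and let $X$ be their union. Let $t_x=1$ on $X_{\rm in}$ and $t_x=\theta$ on $X_{\rm out}$.

The rows with $i=3,5$ eliminate $C$ and leave the rows $2(A_x+B_x)$, $x\in X_{\rm in}$. The rows with $i=1,2$ map the integer lattice onto $\mathbb Z^{\mu_1+\mu_2}$, so we may restrict to their kernel. Thus $\tau_\bk(\theta)$ is $\pm2^N$ times the determinant of
\[(A,B)\mapsto(t_xA_x+B_x)_{x\in X}\]
in the bases $z^i(1+z)^{\mu_1}$ $(0\le i<n_1)$ for $A$ and $z^i(1-z)^{\mu_2}$ $(0\le i<n_2+2\delta)$ for $B$. If $\theta=0$, the rows in $X_{\rm out}$ eliminate the first $\delta$ and the last $\delta$ basis vectors for $B$, with a factor $\pm1$. The Laplace expansion of the remaining determinant is $\pm$\eqref{Tsum}. This proves (a).

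By Lemma \ref{binom}(a), up to a nonzero constant we may replace the columns by $((-1)^xt_xx^i)_{x\in X}$, $i<n_1$, and $(x^i)_{x\in X}$, $i<n_2+2\delta$. Let $\pi(z)=\prod_{x\in X}(z-x)$. Multiply on the left by the invertible matrix $(x^l/\pi'(x))_{0\le l<|X|,\,x\in X}$. The sum $\sum_Xx^m/\pi'(x)$ is $0$ for $m<|X|-1$ and $1$ for $m=|X|-1$, so the product is block triangular. Moreover, the sign of $(-1)^x/\pi'(x)$ is constant on each of the three intervals of $X$ and changes by $(-1)^c$ from one to the next. Hence $\tau_\bk(\theta)$ is a nonzero constant times the Gram determinant on $\cP_{n_1}$ of
\[
\langle\alpha,\beta\rangle=\sum_{x\in X_{\rm in}}\frac{\alpha(x)\beta(x)}{|\pi'(x)|}+(-1)^c\theta\sum_{x\in X_{\rm out}}\frac{\alpha(x)\beta(x)}{|\pi'(x)|}.
\]
The first sum is positive definite on $\cP_{n_1}$. The second is positive semidefinite of rank $\min(n_1,2\delta)$. This gives the degree. It also shows that each root has $(-1)^c\theta<0$, and that its multiplicity is the dimension of the radical of the form.

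Suppose that the radical contains nonzero $\alpha_1,\alpha_2$ with $\deg\alpha_2<\deg\alpha_1$. Let $m=n_1-\deg\alpha_1$. Then $\langle\alpha_2,x^m\alpha_1\rangle=\langle\alpha_1,x^m\alpha_2\rangle=0$, so $\alpha_2$ is orthogonal to all of $\cP_{n_1+1}$. Choose a quadratic $q$ that is positive on $X_{\rm in}$ and negative on $X_{\rm out}$. Then $q\alpha_2\in\cP_{n_1+1}$ but $\langle\alpha_2,q\alpha_2\rangle>0$, a contradiction.
\end{proof}

Now fix a vector $\bj$ and a system $\lambda$ with $\tau_\bj(\lambda)\neq0$. Write $J=K(\bj)$ and $m_i=\mu_i(\bj)$. Define $\Lambda^+:\cP_{J+1}^3\to\Q^{3J}$ in the same way as $\Lambda_\bj$, with the same multiplicities $m_i$, and let $V$ be its kernel. If $f\in V$ and $f(2)=0$, then $f/(z-2)\in\ker\Lambda_\bj=0$. So $\dim V=3$, the map $\Lambda^+$ is onto, and evaluation at $z=2$ is an isomorphism $V\to\Q^3$.

For $f\in V$, let $\lambda_i'(f)$ be the Taylor coefficient of index $m_i$ of $\lambda_i(f)$ at $\zeta_i$. After a basis of $V$ is chosen, $\lambda'$ is again a system of forms on $\Q^3$, which we call the \textit{derived system}. The following congruence is a determinantal relative of Lucas' theorem.

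\begin{lem}\label{frob}
There is a nonzero rational $\gamma$, depending only on $\Lambda_\bj$, $\Lambda^+$ and the basis of $V$, such that for each $\bk$ and all sufficiently large primes $p$,
\[\tau_{p\bj+\bk}(\lambda)\equiv\pm\,\tau_\bj(\lambda)\,\gamma^{K(\bk)}\,\tau_\bk(\lambda')\pmod p.\]
\end{lem}

\begin{proof}
Extend the basis of $V$ to a basis of $\cP_{J+1}^3$, and let $W$ be the span of the new vectors. Let $\gamma_0\ne0$ be $\det(\Lambda^+|_W)$ divided by the determinant of this basis. Write $K=K(\bk)$. Take $p>K$ so large that all these data reduce modulo $p$ and all the nonzero determinants just mentioned remain nonzero. We work over $\mathbb F_p$.

Each $f\in\cP_{pJ+K}^3$ can be written uniquely as
\[f=\sum_{s=0}^{p-1}z^sf_s(z^p),\qquad f_s\in\cP_{J+1}^3\ \ (s<K),\qquad f_s\in\cP_J^3\ \ (s\ge K).\]
Let $u_{s,t}$ be the Taylor coefficient of index $t$ of $\lambda_i(f_s)$ at $\zeta_i$. For finite $\zeta_i$ we have $z^p-\zeta_i=(z-\zeta_i)^p$. So the Taylor coefficients of $\lambda_i(f)$ with indices $pt,\dotsc,pt+p-1$ are those of $\sum_su_{s,t}z^s$ at $\zeta_i$, and they arise from $(u_{s,t})_s$ by a unitriangular matrix. For $\zeta_i=\infty$, they are the $u_{s,t}$ themselves, in the order $s=K-1,\dotsc,0,p-1,\dotsc,K$.

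Take the first $pm_i$ rows of $\Lambda_{p\bj+\bk}$ for each $i$. After row operations of determinant $\pm1$, they form the direct sum of $K$ copies of $\Lambda^+$ and $p-K$ copies of $\Lambda_\bj$. Their kernel consists of the $f$ with $f_s\in V$ for $s<K$ and $f_s=0$ for $s\ge K$. On this kernel, the remaining $\mu_i(\bk)$ rows for $i$ give the first Taylor coefficients at $\zeta_i$ of $\sum_{s<K}\lambda_i'(f_s)z^s\in\cP_K$. In other words, the remaining rows form the map $\Lambda_\bk$ of the derived system.

The determinant is therefore $\pm\tau_\bj(\lambda)^{p-K}\gamma_0^K\tau_\bk(\lambda')$. By Fermat's little theorem we can take $\gamma=\gamma_0/\tau_\bj(\lambda)$.
\end{proof}

Since $\tau_\bj(0)\ne0$, the system $\lambda^0$ always has a derived system. We show next that it belongs to the family $\lambda^\theta$, up to (R1) and (R2).

\begin{lem}\label{normal}
Let $\bj=(n_1,n_2,c,\delta)$, where $n_1,n_2,c$ are positive and even.

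$(a)$ Let $\lambda'$ be derived from $\lambda^0$. There are coordinates $A',B',C'$ on $V$ and rationals $s\ne0$, $s'$ and $\theta(\bj)\notin\{0,1\}$ such that $\lambda_1',\lambda_2'$ are nonzero multiples of $A',B'$, and
\begin{align*}
\lambda_3'&=A'+B'+C',&\lambda_4'&=s\big(\theta(\bj)A'+B'\big)+s'\lambda_3',\\
\lambda_5'&=A'+B'-C',&\lambda_6'&=s\big(\theta(\bj)A'+B'\big)+s'\lambda_5'.
\end{align*}

$(b)$ Let $\delta=0$. The system derived from $\lambda^\theta$ has the same $V,\lambda_1',\lambda_2',\lambda_3',\lambda_5'$ as in $(a)$. Its forms $\lambda_4'$ and $\lambda_6'$ equal $g_1(\theta)A'+g_2(\theta)B'$ modulo $\lambda_3'$ and $\lambda_5'$, respectively, where $g_1,g_2$ have degree one. The quotient $\rho=g_1/g_2$ is a M\"obius transformation whose only periodic points are two real fixed points of opposite signs.
\end{lem}

\begin{proof}
(a) An element $(A,B,C)$ of $V$ is determined by $(A,B)$. This pair has the form considered in Lemma \ref{sign}, with
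\[I_1=[0,J],\qquad I_2=[\delta,J-\delta],\qquad\nu_1=n_1+1,\qquad\nu_2=n_2+1,\]
and $A_x+B_x=0$ on the interval $X=[c+\delta+1,N+c+\delta-1]$. Here $\nu_1+\nu_2-|X|=3$.

The equations $\lambda_1'=0$ and $\lambda_2'=0$ lower $\nu_1$ and $\nu_2$ by one. The equations $\lambda_3'=0$ and $\lambda_5'=0$ extend $X$ by one point to the right and to the left. The equation $\lambda_4'=0$ removes the first point of $I_2$ and lowers $\nu_2$ by one. In all cases $X$ stays inside $I_2$, as $c\ge1$. By Lemma \ref{sign}, any three of $\lambda_1',\dotsc,\lambda_5'$ are linearly independent.

Put $F^*(z)=z^JF(1/z)$. The involution $\iota(A,B,C)=(A^*,B^*,-C^*)$ preserves $V$. It exchanges $\lambda_3'$ with $\lambda_5'$ and $\lambda_4'$ with $\lambda_6'$, and it fixes $\lambda_1'$ and $\lambda_2'$ because $n_1$ is even. The space of $\iota$-invariant forms does not contain $\lambda_3'$, so it is spanned by $\lambda_1'$ and $\lambda_2'$. Hence we can write $(\lambda_3'+\lambda_5')/2=A'+B'$, where $A',B'$ are multiples of $\lambda_1',\lambda_2'$. These multiples are nonzero by the independence just proved. Put $C'=(\lambda_3'-\lambda_5')/2$.

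Expand $\lambda_4'$ in the basis $A',B',\lambda_3'$. The independence of $\lambda_3',\lambda_4'$ together with $\lambda_1'$, $\lambda_2'$ or $\lambda_5'$ gives $s\neq0$, $\theta(\bj)\ne0$ and $\theta(\bj)\ne1$, respectively. Applying $\iota$ gives the formula for $\lambda_6'$.

(b) Now $m_4=m_6=0$, so $\Lambda_\bj$ and $\Lambda^+$ do not involve $\theta$. We have $\lambda_4'=\theta A_0+B_0$ and $\lambda_6'=\lambda_4'\circ\iota$. So $g_1,g_2$ exist and have degree at most one. The equations $g_2=0$, $g_1=0$ and $g_1=g_2$ say that $\lambda_3',\lambda_4'$ are dependent with $\lambda_1'$, $\lambda_2'$ and $\lambda_5'$, respectively.

Apply Lemma \ref{sign} with $t_1=\theta$ and all other $t_i=1$, recalling that $c$ is even. The set $X=\{0\}\cup[c+1,N+c]$ shows that $g_1g_2\neq0$ for $\theta>0$. The set $X=\{0\}\cup[c,N+c]$ shows that $g_1\ne g_2$ for $\theta<0$. By (a), none of $g_1,g_2,g_1-g_2$ vanishes at $0$. The argument of (a), with $A_0$ in place of $B_0$, shows that their coefficients of $\theta$ are nonzero too.

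Thus $g_1$ and $g_2$ have negative roots, and $g_1-g_2$ has a positive root. So $\rho$ is nonconstant and positive on $[0,\infty]$, and it is given by an invertible matrix with positive entries. The eigenvalues of such a matrix are real and have different absolute values, so every periodic point of $\rho$ is fixed. The quadratic equation for the fixed points shows that their product is negative.
\end{proof}

The next lemma produces infinitely many values $\theta(\bj)$. We call a rational polynomial vector \textit{integral} if no denominator is divisible by $p$. We call it \textit{primitive} if, in addition, its reduction modulo $p$ is nonzero.

\begin{lem}\label{prime}
Let $\bj$ be as in Lemma \ref{normal}, let $\theta=\theta(\bj)$, and suppose that $p=J+1$ is prime. Then $p$ divides the numerator or the denominator of $\theta(1-\theta)$.
\end{lem}

\begin{proof}
Suppose not. Then $\theta$ and $1-\theta$ are $p$-adic units. Note that $p\ge11$. Let $Y(z)$ be the $3\times3$ matrix whose columns are the basis of $V$ dual to $A',B',C'$, and call its rows $\bA,\bB,\bC$. With $D=\diag(1,1,-1)$, the action of $\iota$ reads
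\begin{equation}\label{Ysym}
Y(z)=z^JD\,Y(1/z)\,D.
\end{equation}

\medskip
STEP 1. \textit{A differential equation for $Y$.}

Let $Y_{-1},Y_1,Y_0$ be the polynomial matrices with rows
\[
\Big(\frac{\bA}{(z+1)^{m_1}},\,\bB,\,\bC\Big),\qquad
\Big(\bA,\,\frac{\bB}{(z-1)^{m_2}},\,\bC\Big),\qquad
\Big(\frac{\bA+\bB+\bC}{z^{m_3}},\,\frac{\bB}{z^{m_4}},\,\bC\Big).
\]
The conditions at $\infty$ give $\deg\det Y\le3J-m_5-m_6=m_1+m_2+m_3+m_4$. Also $\det Y(2)\ne0$. Hence
\begin{equation}\label{detY}
\det Y=\text{const}\cdot(z+1)^{m_1}(z-1)^{m_2}z^{m_3+m_4},
\end{equation}
and each $Y_\zeta(\zeta)$ is invertible. Put $\kappa=(1,-\theta,\theta-1)^T$. By Lemma \ref{normal}(a):
\begin{itemize}
\item the first row of $Y_{-1}(-1)$ is a multiple of $(1,0,0)$;
\item the second row of $Y_1(1)$ is a multiple of $(0,1,0)$;
\item the first row of $Y_0(0)$ is $(1,1,1)$, and its first two rows annihilate $\kappa$.
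\end{itemize}

Let $\Psi=Y^{-1}\,dY/dz$. Its finite poles are simple and lie among $\zeta=-1,1,0$. The residue at $\zeta$ is $R_\zeta=Y_\zeta(\zeta)^{-1}M_\zeta Y_\zeta(\zeta)$, where
\[M_{-1}=\diag(m_1,0,0),\qquad M_1=\diag(0,m_2,0),\qquad M_0=\diag(m_3,m_4,0).\]
By \eqref{Ysym}, $\Psi(z)=(J/z)I-z^{-2}D\Psi(1/z)D$. So $\Psi$ vanishes at $\infty$, and $\Psi=\sum_\zeta R_\zeta/(z-\zeta)$. The same relation gives
\[DR_{\pm1}D=R_{\pm1},\qquad R_0+DR_0D+R_1+R_{-1}=J\cdot I.\]
Write $2R_0=(r_{ij})$. It follows that the diagonal of $2R_0$ is $(J-m_1,J-m_2,J)$, and that
\[
R_{-1}=\begin{pmatrix}m_1&0&0\\-r_{21}&0&0\\0&0&0\end{pmatrix},\qquad
R_1=\begin{pmatrix}0&-r_{12}&0\\0&m_2&0\\0&0&0\end{pmatrix}.
\]
Moreover,
\begin{equation}\label{R0}
(1,1,1)R_0=m_3\,(1,1,1),\qquad R_0\kappa=0.
\end{equation}

\medskip
STEP 2. \textit{The $r_{ij}$ are integral.}

Otherwise, let $e\ge1$ be least such that all $p^er_{ij}$ are integral, and let $\bar r_{ij}$ be their reductions. Then $\bar r_{ii}=0$, and \eqref{R0} gives
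\[
\bar r_{31}=-\bar r_{21},\quad \bar r_{32}=-\bar r_{12},\quad \bar r_{23}=-\bar r_{13},\quad
\theta\bar r_{12}=(\theta-1)\bar r_{13},\quad \bar r_{31}=\theta\bar r_{32}.
\]
The six off-diagonal entries are not all zero, so none of them is zero. The reduction of $2zp^e\Psi$ is
\[
\begin{pmatrix}0&-\bar r_{12}\frac{z+1}{z-1}&\bar r_{13}\\[2pt]
-\bar r_{21}\frac{z-1}{z+1}&0&\bar r_{23}\\[2pt]
\bar r_{31}&\bar r_{32}&0\end{pmatrix}.
\]
Its determinant, $-\bar r_{12}\bar r_{23}\bar r_{31}\frac{z+1}{z-1}-\bar r_{13}\bar r_{21}\bar r_{32}\frac{z-1}{z+1}$, is nonzero. But a primitive multiple $y$ of a row of $Y$ satisfies $y\,p^e\Psi=p^e\,dy/dz\equiv0$. This is a contradiction.

\medskip
STEP 3. \textit{After scaling by a constant, $Y$ is integral and $\det Y\not\equiv0$.}

Scale $\bA,\bB,\bC$ separately by powers of $p$ to make them primitive. Call the reductions $\bar\bA,\bar\bB,\bar\bC$. By \eqref{Ysym}, the involution $y\mapsto y^*D$ fixes $\bar\bA$ and $\bar\bB$ and negates $\bar\bC$. Also $\bar\bA$ and $\bar\bB$ are not proportional, because $m_1+m_2>J$. So the three vectors are independent over $\mathbb F_p$.

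They solve $dy/dz=y\Psi$ modulo $p$, and $\Psi$ is regular at $z=2$. A polynomial solution of degree less than $p$ that vanishes at $z=2$ is zero, as one sees by solving for its Taylor coefficients one at a time. Hence the values of the three vectors at $2$ are independent, and $\det(\bar\bA,\bar\bB,\bar\bC)\neq0$.

It remains to show that the three powers of $p$ were equal. A primitive multiple of $\bA+\bB+\bC$ reduces to $\epsilon_1\bar\bA+\epsilon_2\bar\bB+\epsilon_3\bar\bC$, where $\epsilon_i\in\{0,1\}$ are not all zero. We must show that all $\epsilon_i=1$. This vector is divisible by $z^{m_3}$. Its image $\epsilon_1\bar\bA+\epsilon_2\bar\bB-\epsilon_3\bar\bC$ under the involution has degree at most $J-m_3<m_3$. This rules out $\epsilon_3=0$, and also $\epsilon_1=\epsilon_2=0$.

Adding the two vectors shows that $\epsilon_1\bar\bA+\epsilon_2\bar\bB$ has no terms $z^x$ for the $N-1$ exponents $J-m_3<x<m_3$. If $\epsilon_2=0$, each entry of $\bar\bA$ therefore has at most $2c+2\delta+2\le m_1$ terms. If $\epsilon_1=0$, each entry of $\bar\bB$ has at most $2c+2\le m_2$ terms. However, a nonzero polynomial over $\mathbb F_p$ of degree less than $p$ with at most $m$ terms has no nonzero root of multiplicity at least $m$. (Apply $(z\,d/dz)^i$ for $i<m$, and use Vandermonde's determinant.) So both cases are impossible, and Step 3 is complete.

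\medskip
STEP 4. \textit{The contradiction.}

We now work modulo $p$. By Step 3 and \eqref{detY}, each $Y_\zeta(\zeta)$ remains invertible. Consider
\[\sigma=\big((1+z)^p,\ 0,\ z^p-1\big)^T,\qquad u=Y^{-1}\sigma.\]
We have $\lambda_1^0(\sigma)=(1+z)^p$, $\lambda_2^0(\sigma)=\lambda_4^0(\sigma)=0$ and $\lambda_3^0(\sigma)=2z^p$, while $p>m_1,m_3$. Therefore each $Y_\zeta u$ is a polynomial vector, and so $u$ is a polynomial vector. Furthermore, the first two entries of $Y_0(0)u(0)$ and the second entry of $Y_1(1)u(1)$ vanish. Thus $u(0)$ is a multiple of $\kappa$, and the second entry of $u(1)$ is zero.

On the other hand, $\sigma(z)=z^pD\sigma(1/z)$ and $p=J+1$. So \eqref{Ysym} gives $u(z)=zDu(1/z)$. Hence $u=u(0)+zDu(0)$, with $u(0)\ne0$. The second entry of $u(1)$ is then a nonzero multiple of $2\theta$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
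If $c_1=c_2$ for all $L$, then \eqref{formula} is a product formula. Suppose that $c_1-c_2$ is not identically zero and that $T$ has a product formula. By the symmetry of $T$, and after discarding finitely many terms, we may write our sequence as $T(\bk_L)$ with
\[\bk_L=\bk_0+L\bv,\qquad \delta(\bk_L)\geq1.\]
The first three entries of $\bv$ are positive, and the fourth is nonnegative. We may also assume that $\nabla^rT(\bk_L)=R(L)$ for all $L\ge0$, where $r\ge2$ and $R$ is a rational function. Its coefficients can be taken rational, since its values at integers are rational. Put
\[
\Pi_L^+(\theta)=\prod_{r-i\text{ even}}\tau_{\bk_{L+i}}(\theta)^{\binom ri},\qquad
\Pi_L^-(\theta)=\prod_{r-i\text{ odd}}\tau_{\bk_{L+i}}(\theta)^{\binom ri},
\]
where $0\le i\le r$. As $r\ge2$, any factor of the form $\gamma_1\gamma_2^L$ in $\tau_{\bk_L}$ contributes equally to $\Pi^+_L$ and $\Pi^-_L$. So Lemma \ref{roots}(a) shows that
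\begin{equation}\label{good}
\Pi_L^+(\theta)^2=R(L)^2\,\Pi_L^-(\theta)^2\qquad\text{for all }L\ge0
\end{equation}
holds at $\theta=0$.

\medskip
STEP 1. \textit{Equation \eqref{good} holds for every $\theta$.}

Let $j>0$ be even, and put $\theta_j=\theta(j\bv)$. We have $\bk_{L+pj}=p(j\bv)+\bk_L$. Lemmas \ref{frob} and \ref{normal}(a), with (R1) and (R2), give nonzero rationals $\gamma_1,\gamma_2$, independent of $L$ and $p$, such that
\[\tau_{\bk_{L+pj}}(0)\equiv\pm\,\gamma_1\gamma_2^L\,\tau_{\bk_L}(\theta_j)\pmod p\]
for each $L$ and all large primes $p$. Also $R(L+pj)\equiv R(L)$ for large $p$. Reduce \eqref{good}, taken at $L+pj$ and $\theta=0$, modulo $p$. We find that \eqref{good} holds at $L$ and $\theta=\theta_j$ modulo every large prime. Hence it holds there exactly.

By Dirichlet's theorem, there are infinitely many primes $p=jK(\bv)+1$ with $j$ even. By Lemma \ref{prime}, each of them divides the numerator or denominator of the nonzero rational number $\theta_j(1-\theta_j)$. So the $\theta_j$ take infinitely many values, and \eqref{good} is an identity of polynomials in $\theta$.

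\medskip
STEP 2. \textit{The difference $\delta$ is constant.}

Fix a complex number. By \eqref{good}, its multiplicity as a root of $\tau_{\bk_L}$ has vanishing $r$-th difference in $L$, so it is a polynomial in $L$. By Lemma \ref{roots}(b) it is always $0$ or $1$, so it is constant. Therefore
\[Q(\theta):=\tau_{\bk_L}(\theta)/\tau_{\bk_L}(0)\]
does not depend on $L$. Its degree is $\min(n_1,2\delta)$, and $n_1\to\infty$. It follows that $\delta$ is constant and that $Q$ has $2\delta\ge2$ distinct real roots, all of the same sign.

\medskip
STEP 3. \textit{Excluding a constant $\delta$.}

The last entry of $\bv$ is now $0$, so Lemma \ref{normal}(b) applies to $\bj=2\bv$. Consider the nonzero polynomial
\[Q_1(\theta)=g_2(\theta)^{2\delta}\,Q(\rho(\theta)).\]
Apply Lemma \ref{frob} to $\lambda^\theta$, $\bj$ and $\bk_0$. Neither $\tau_\bj(\lambda^\theta)$ nor $\gamma$ depends on $\theta$. So there is a nonzero rational $\gamma_3$ such that, for each rational $\theta$ and all large primes $p$,
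\[\tau_{\bk_{2p}}(0)\,Q(\theta)=\tau_{\bk_{2p}}(\theta)\equiv\pm\,\gamma_3\,Q_1(\theta)\pmod p.\]
Comparing two rational values $\theta,\theta'$, and letting $p$ grow, gives
\[Q(\theta)^2Q_1(\theta')^2=Q(\theta')^2Q_1(\theta)^2.\]
Thus $Q_1$ is a nonzero constant multiple of $Q$, and $\rho$ permutes the roots of $Q$. These roots are then periodic points of $\rho$. There are at least two of them, and they have the same sign. This contradicts Lemma \ref{normal}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{BF} F. Beukers and J. Forsg{\aa}rd, \emph{$\Gamma$-evaluations of hypergeometric series}, arXiv:2004.08117.

\bibitem{RYG} C. Boutillier, J. Bouttier, G. Chapuy, S. Corteel and S. Ramassamy, \emph{Dimers on rail yard graphs}, Ann. Inst. Henri Poincar\'e D \textbf{4} (2017), 479--539.

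\bibitem{BCL} S. H. Byun, M. Ciucu and Y.-L. Lee, \emph{Propp's benzels and Lai's nearly symmetric hexagons with holes}, Electron. J. Combin. \textbf{32}(4) (2025), P4.35.

\bibitem{CN} D. Cook II and U. Nagel, \emph{Enumerations of lozenge tilings, lattice paths, and perfect matchings and the weak Lefschetz property}, arXiv:1305.1314.

\bibitem{Doug} C. Douglas, \emph{An illustrative study of the enumeration of tilings: conjecture discovery and proof techniques}, manuscript, 1996.

\bibitem{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Iwa} K. Iwasaki, \emph{On some hypergeometric summations}, arXiv:1408.5658.

\bibitem{Joh} K. Johansson, \emph{Non-intersecting paths, random tilings and random matrices}, Probab. Theory Related Fields \textbf{123} (2002), 225--280.

\bibitem{Krat} C. Krattenthaler, \emph{Schur function identities and the number of perfect matchings of holey Aztec rectangles}, Contemp. Math. \textbf{254} (2000); arXiv:math/9712204.

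\bibitem{Lai1} T. Lai, \emph{Enumeration of hybrid domino-lozenge tilings}, J. Combin. Theory Ser. A \textbf{122} (2014), 53--81.

\bibitem{Lai2} T. Lai, \emph{Enumeration of hybrid domino-lozenge tilings II: Quasi-octagonal regions}, Electron. J. Combin. \textbf{23}(2) (2016), P2.2; arXiv:1310.3332.

\bibitem{LZ} J. Li and F. Zanello, \emph{Monomial complete intersections, the weak Lefschetz property and plane partitions}, Discrete Math. \textbf{310} (2010); arXiv:1002.4400.

\bibitem{Propp} J. Propp, \emph{Enumeration of matchings: problems and progress}, in: New Perspectives in Geometric Combinatorics, MSRI Publ. \textbf{38}, Cambridge University Press, 1999, 255--291.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. \textbf{23}, 1975.

\end{thebibliography}

\end{document}
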